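\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\calclayout

\begin{document}

\title[A short proof of differential Existential Closedness]{A short proof of differential Existential Closedness for the $j$-function}
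\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Existential Closedness for the differential equation of the $j$-function, a theorem of Aslanyan, Eterovi\'c and Kirby. The version without derivatives reduces to linear algebra. The version with derivatives follows from an elementary monodromy argument, and the Ax-Schanuel theorem is not assumed. We also show that the published statement with derivatives is false for some varieties on which a modular relation holds, and we prove a corrected statement for such varieties.
\end{abstract}

\maketitle

\section{Introduction}

The modular function $j:\h\to\C$ satisfies an algebraic differential equation of order three, and so does $j\circ g$ for every M\"obius transformation $g$. The equation makes sense in any differential field.\footnote{Fields have characteristic $0$, and varieties are absolutely irreducible.} Its solutions $(x,y)$ are called $E_j$-points. If the first two derivatives of $y$ with respect to $x$ are recorded too, the resulting quadruples are called $E_J$-points.

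\emph{Existential Closedness} (EC) says that an algebraic variety contains such points when it is \emph{broad}, that is, when none of its projections is too small (Definition~\ref{def-broad}). It was conjectured by Aslanyan \cite{Asl} and is the subject of the paper \cite{AEK} by Aslanyan, Eterovi\'c and Kirby. We give new proofs of the following three theorems. The first is \cite[Theorem 1.1]{AEK}.

\begin{theorem}\label{thm-j}
Every $j$-broad variety $V\subseteq F^{2n}$ over a differential field $F$ has an $E_j$-point, generic over $F$, in some differential field extension of $F$. If $F$ is differentially closed, then $V(F)$ contains an $E_j$-point.
\end{theorem}

The main theorem includes the derivatives. A \emph{modular relation} on $V$ is an identity $\Phi_N(y_i,y_k)=0$, where $\Phi_N$ is a modular polynomial, $i\neq k$, and $y_i$ is not constant on $V$.

\begin{theorem}\label{thm-J}
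Let $V\subseteq F^{4n}$ be a $J$-broad variety over a differential field $F$, on which no modular relation holds. Then $V$ has an $E_J$-point, generic over $F$, in some differential field extension of $F$. If $F$ is differentially closed, then $V(F)$ contains an $E_J$-point.
\end{theorem}

\begin{theorem}\label{thm-nonconst}
If the variety in Theorem~\ref{thm-J} is strongly $J$-broad, then in both conclusions the point can be chosen to have no constant coordinate.
\end{theorem}

In \cite[Theorems 1.2 and 1.3]{AEK} the last two results are stated without any hypothesis on modular relations. \emph{In that generality they are false}, as Example~\ref{ex} shows. The reason is that a modular relation produces rational first integrals, which $J$-broadness does not take into account. Theorems~\ref{thm-J} and~\ref{thm-nonconst} contain the results on $J$-free varieties \cite[Theorems 3.5 and 3.6]{AEK}, and they allow coordinates that are constant on $V$. For varieties with modular relations, Theorem~\ref{thm-mod} proves EC under a corrected form of broadness.

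The proof in \cite{AEK} follows Kirby's treatment of the exponential equation \cite{Kir} in reducing EC to the linear independence of $3n$ differential forms. We keep that reduction. In \cite{AEK} the independence is deduced from the Ax-Schanuel theorem for several commuting derivations, which carries the real difficulty. Pila and Tsimerman \cite{PT} proved that theorem by o-minimality and point counting. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} reproved it by combining a general theorem on Galois groups of principal connections with a model-theoretic study of products. Chiu \cite{Chiu} combines their general theorem with Hodge theory instead. The shortest complete proofs of EC that we know consist of \cite{AEK} together with one of these. Ax-Schanuel is also an ingredient of Aslanyan's recent proof of the complex analytic EC \cite{Asl2}.

The argument below uses none of these theories. Theorem~\ref{thm-j} needs no transcendence result at all: it follows in a few lines from Rado's transversal theorem \cite{Rado}, whose proof we include. For Theorem~\ref{thm-J}, a failure of independence yields a single solution curve, and we examine its Zariski closure directly. The resulting Proposition~\ref{prop} is a form of Ax-Schanuel for curves, and we prove it from textbook properties of $j$ and $\mathfrak{sl}_2$. An induction on $n$ then replaces the commuting bases of derivations and the Jacobian computation of \cite{AEK}.

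Several ideas in Section~\ref{sec-eq} are borrowed. The key observation that a connection form has a constant Lie algebra as its image on the Zariski closure of a solution is \cite[Lemma 3.10]{BCFN}; see also \cite{BNS}. The last step of Proposition~\ref{prop} is the Goursat--Ribet argument \cite{Rib}. Lemma~\ref{lem-mon}(b) is essentially the classical fact that monodromy determines a non-isotrivial family of elliptic curves up to isogeny (cf.\ \cite[\S4.4]{Del}). We prove it by showing that one explicit holomorphic function on a compact curve vanishes.

\section{The differential equation of the $j$-function}\label{sec-eq}

\subsection{Modular polynomials}

Put $G=\PGL_2(\C)$, $\fg=\mathfrak{sl}_2(\C)$ and $\Gamma=\PSL_2(\Z)$. We use the following classical facts \cite{Lang}.
\begin{itemize}
\item The function $j$ identifies $\Gamma\backslash\h$ with $\C$. Over $\C\setminus\{0,1728\}$ it is an unramified covering with group $\Gamma$. As a function of $q=e^{2\pi i\tau}$ it has a simple pole at $q=0$.
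\item There are irreducible polynomials $\Phi_N$, $N\geq1$, with integer coefficients, such that $\tau_2\in\GL_2^+(\Q)\tau_1$ if and only if $\Phi_N(j(\tau_1),j(\tau_2))=0$ for some $N$. One can choose $N$ depending only on the matrix.
\item The function $\Delta=q\prod_{m\geq1}(1-q^m)^{24}$ is a modular form of weight $12$ with no zero in $\h$.
\end{itemize}

\subsection{Differential equation}

For $g\in G$ the function $u=j\circ g$ satisfies $u'''=\eta(u,u',u'')$, where
\[
\eta(y,y',y'')=\frac{3(y'')^2}{2y'}-R(y)(y')^3,\qquad R(y)=\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}
\]
(see \cite[\S2.2]{AEK}). The symbols $y'$ and $y''$ are just names of coordinates. Let $Y$ be the variety of quadruples $v=(x,y,y',y'')$ with $y\neq0,1728$ and $y'\neq0$. It carries the forms
\[
\theta=dy-y'\,dx,\qquad \theta'=dy'-y''\,dx,\qquad \theta''=dy''-\eta\,dx .
\]

\begin{definition}
In a differential field $(F,D)$, a point $v\in Y(F)$ is an \emph{$E_J$-point} if
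\begin{equation}\label{eq-EJ}
Dy=y'Dx,\qquad Dy'=y''Dx,\qquad Dy''=\eta\,Dx.
\end{equation}
A quadruple outside $Y$ is counted as an $E_J$-point if its coordinates are constants.\footnote{On $Y$ this is the definition of \cite{AEK}. Off $Y$ the equation is undefined, and without some convention the line $y=0$ would contradict Theorem~\ref{thm-j}. The convention matters only for varieties that miss $Y^n$, and Example~\ref{ex} does not depend on it.} An \emph{$E_j$-point} is a pair $(x,y)$ that extends to an $E_J$-point. A tuple $\bar v=(v_1,\dots,v_n)$ is an $E_J$-point if each $v_i$ is one, and likewise for $E_j$.
\end{definition}

The equation has a multivalued first integral. Let $v\in Y(\C)$ and choose $\tau\in\h$ with $j(\tau)=y$. At a given point, a M\"obius transformation has exactly the freedom of a value, a non-zero first derivative and a second derivative. So there is a unique $g\in G$ with
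\[
gx=\tau,\qquad (j\circ g)'(x)=y',\qquad (j\circ g)''(x)=y''.
\]
It depends holomorphically on $(v,\tau)$. For $\gamma\in\Gamma$, replacing $\tau$ by $\gamma\tau$ replaces $g$ by $\gamma g$. Hence
\[
\omega=g^{-1}dg
\]
is a single-valued $\fg$-valued form on $Y(\C)$.

\begin{lemma}\label{lem-omega}
The three coordinates of $\omega$ are obtained from $\theta,\theta',\theta''$ by an invertible matrix of regular functions on $Y$ defined over $\Q$. In particular, $\omega$ is algebraic.
\end{lemma}

\begin{proof}
Identify $A\in\fg$ with the polynomial $\frac{d}{ds}\big|_{s=0}\exp(sA)X$, which has degree at most $2$ in $X$. Take a path $v(s)$ in $Y$, and put $Q=\omega(\dot v)$ and $u(s,X)=j(g(s)X)$. Then $\partial_su=Q\,\partial_Xu$. At $X=x(s)$, the function $u$ and its first three $X$-derivatives equal $y,y',y'',\eta$. The chain rule therefore gives
\begin{align*}
\theta(\dot v)&=y'Q(x),\\
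\theta'(\dot v)&=y''Q(x)+y'Q'(x),\\
\theta''(\dot v)&=\eta\,Q(x)+2y''Q'(x)+y'Q''(x).
\end{align*}
This system is triangular, and $y'$ is invertible on $Y$.
\end{proof}

On $Y^n$ a subscript $i$ refers to the $i$-th factor. There we write $g=(g_1,\dots,g_n)$ and $\omega=(\omega_1,\dots,\omega_n)$.

\subsection{Monodromy}

\begin{lemma}\label{lem-mon}
Let $Z$ be a smooth irreducible complex algebraic curve, and let $v_1,v_2:Z\to Y$ be morphisms with $y_1,y_2$ non-constant. Put $\omega_i=v_i^*\omega$.
\begin{enumerate}
\item[(a)] No proper Lie subalgebra of $\fg$ contains all the values of $\omega_1$.
\item[(b)] If $\omega_2=b^{-1}\omega_1b$ for some $b\in G$, then $\Phi_N(y_1,y_2)=0$ on $Z$ for some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the universal cover of $Z$ the functions $\tau_i$ and $g_i$ are single-valued. A deck transformation $\sigma$ sends them to $\rho_i(\sigma)\tau_i$ and $\rho_i(\sigma)g_i$, for a homomorphism $\rho_i:\pi_1(Z)\to\Gamma$. Away from finitely many points, $y_1$ is a finite covering, so the image of $\rho_1$ has finite index in $\Gamma$. In particular, this image contains parabolic elements fixing $0$, $1$ and $\infty$ respectively.

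(a) A proper subalgebra of $\fg$ is solvable, so it fixes a point $c\in\mathbb{P}^1(\C)$. If it contains the values of $\omega_1$, then $g_1c$ is constant, and is therefore fixed by the image of $\rho_1$. But our three parabolic elements have no common fixed point.

(b) The maps $g_2$ and $g_1b$ have the same logarithmic derivative. So $g_2=ag_1b$ for a constant $a\in G$, and $\rho_2=a\rho_1a^{-1}$. Thus $a$ sends $0,1,\infty$ to fixed points of parabolic elements of $\Gamma$. These are rational, so $a\in\PGL_2(\Q)$. It remains to prove that $\tau_2=a\tau_1$, which also forces $a$ to have positive determinant.

Fix a holomorphic twelfth root of $\Delta$ on $\h$, and put
\[
\lambda(\tau)=\Delta(\tau)^{1/12}\begin{pmatrix}\tau\\1\end{pmatrix}.
\]
For $\gamma\in\SL_2(\Z)$ we have $\lambda(\gamma\tau)=\epsilon\,\gamma\lambda(\tau)$ with $\epsilon^{12}=1$. Lift $a$ to $\SL_2(\C)$. Since $\rho_2=a\rho_1a^{-1}$, the function
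\[
f=\det\bigl(a\lambda(\tau_1),\,\lambda(\tau_2)\bigr)^{12}
\]
is single-valued on $Z$.

Let $z_0$ be a point at infinity in the smooth compactification of $Z$, and work on a small slit disc around $z_0$. If $y_i(z_0)$ is finite, then $\tau_i$ stays in a compact subset of $\h$. If $z_0$ is a pole of $y_i$, then for some $\gamma\in\Gamma$ the function $e^{2\pi\sqrt{-1}\,\gamma\tau_i}$ extends holomorphically to $z_0$ and vanishes there. In that case $\gamma\tau_i$ has bounded real part and its imaginary part tends to $\infty$, so $\lambda(\tau_i)\to0$ by the product formula for $\Delta$. Hence $f$ extends holomorphically to the compact curve, and it vanishes at the poles of $y_1$. Therefore $f=0$, which means that $\tau_2=a\tau_1$.
\end{proof}

\subsection{The Zariski closure of a solution}

\begin{proposition}\label{prop}
Let $\alpha$ be a holomorphic map from a disc to $Y^n$ with $\alpha^*\omega=0$, and let $W$ be the Zariski closure of its image. Suppose that no $y_i$ is constant on $W$ and that no modular relation holds on $W$. Then $\omega(T_wW)=\fg^n$ for all $w$ in a dense Zariski open subset of $W$.
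\end{proposition}

\begin{proof}
By the identity theorem, $W$ is irreducible and the image of every smaller disc is Zariski dense in it. Let $U$ be the open subset of the smooth locus of $W$ on which $\omega|_W$ has maximal rank. By Lemma~\ref{lem-omega}, the map $w\mapsto\omega(T_wW)$ is a morphism from $U$ to a Grassmannian.

Take a point of $U$ on the image of $\alpha$. By the constant rank theorem, a branch of $g$ maps a small neighbourhood of this point in $U$ submersively onto a submanifold $M\subseteq G^n$. On that neighbourhood,
\[
\omega(T_wW)=g(w)^{-1}\,T_{g(w)}M
\]
depends only on $g(w)$. Now $g$ is constant along $\alpha$. So our morphism is constant on a Zariski dense set, and hence on $U$. Call its value $\fh$. On $U$ the form $\omega$ takes values in $\fh$, and then so does $d\omega$. The Maurer--Cartan equation $d\omega(\xi,\zeta)=-[\omega(\xi),\omega(\zeta)]$ shows that $\fh$ is a Lie subalgebra of $\fg^n$.

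Choose a point of $U$ at which no $dy_i$ vanishes, and at which none of the countably many $\Phi_N(y_i,y_k)$ with $i\neq k$ vanishes. Choose a smooth irreducible algebraic curve $Z\subseteq U$ through this point, with tangent vector killed by no $dy_i$. We apply Lemma~\ref{lem-mon} to $Z$. By (a), each projection $\pr_i:\fh\to\fg$ is onto. Let $\fn_i$ be its kernel. If $\fn_i=\fn_k$ with $i\neq k$, then $\pr_i$ and $\pr_k$ differ by an automorphism of $\fg$. Every such automorphism is conjugation by an element of $G$, so (b) rules this out.

Thus for $k\neq i$ the ideal $\pr_i(\fn_k)$ is non-zero, and so equals $\fg$. Since $[\fg,\fg]=\fg$, an iterated bracket of the ideals $\fn_k$, $k\neq i$, projects onto the $i$-th factor. It projects to zero in every other factor. So $\fh$ contains each factor of $\fg^n$.
\end{proof}

\section{Existential Closedness}

\subsection{Broad varieties and extension of derivations}

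For $I\subseteq\{1,\dots,n\}$ put $v_I=(v_i)_{i\in I}$.

\begin{definition}\label{def-broad}
A tuple $\bar v$ of $n$ quadruples is \emph{$J$-broad} over $F$ if $\td(F(v_I)/F)\geq3|I|$ for all $I$. It is \emph{strongly $J$-broad} if the inequality is strict for all $I\neq\emptyset$. A tuple of $n$ pairs $(x_i,y_i)$ is \emph{$j$-broad} over $F$ if $\td(F(x_I,y_I)/F)\geq|I|$ for all $I$. A variety over $F$ has one of these properties if its generic point does.
\end{definition}

Let $F\subseteq K$ be fields and let $\bar v\in Y(K)^n$. We call $\bar v$ \emph{transverse} over $F$ if the $3n$ forms $\theta_i,\theta_i',\theta_i''$ are $K$-linearly independent in the space of differentials $\Omega(K/F)$. In characteristic $0$ this does not depend on the choice of $K$. The next lemma is the reduction used in \cite{Kir,AEK}.

\begin{lemma}\label{lem-ext}
If $\bar v$ is transverse over $F$, then every derivation $D$ of $F$ has an extension to $K=F(\bar v)$ for which $\bar v$ is an $E_J$-point.
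\end{lemma}

\begin{proof}
The forms can be evaluated on any derivation $\delta$ of $K$; for instance, $\theta_i(\delta)=\delta y_i-y_i'\,\delta x_i$. By transversality, evaluation maps $\Der(K/F)$ onto $K^{3n}$. Take any extension $D_0$ of $D$ to $K$, and take $\delta\in\Der(K/F)$ on which the forms have the same values as on $D_0$. Then $D_0-\delta$ extends $D$ and satisfies \eqref{eq-EJ} for every $v_i$.
\end{proof}

\subsection{EC with derivatives}

\begin{theorem}\label{thm-trans}
Let $\bar v\in Y(K)^n$ be $J$-broad over $F$, and suppose that no modular relation holds on its locus $V\subseteq Y^n$ over $F^{\mathrm{alg}}$. Then $\bar v$ is transverse over $F$.
\end{theorem}

\begin{proof}
We must show that the forms are independent at a general point of $V$. The variety $V$ is defined over a countable algebraically closed field, and neither the hypotheses nor the conclusion change when that field is extended. So we may assume $F=\C$. By Lemma~\ref{lem-omega}, the claim is that $\omega|_V$ has generic rank $3n$. We use induction on $n$, the case $n=0$ being empty.

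The projections of $V$ inherit the hypotheses. So there is a smooth dense Zariski open set $U\subseteq V$ on which $\omega|_V$ has constant rank, and on which $\omega(T_wV)$ projects onto $\fg^I$ for every proper subset $I$ of $\{1,\dots,n\}$. Choose $p\in U$ at which $\Phi_N(y_i,y_k)\neq0$ whenever $i\neq k$ and $y_i$ is non-constant on $V$. This excludes only countably many proper closed subsets.

Suppose the rank is less than $3n$. Since $\dim V\geq3n$, the fibres of a branch of $g$ near $p$ have positive dimension. Hence there is a non-constant holomorphic disc $\alpha$ in $U$, passing through $p$, with $\alpha^*\omega=0$. Let $S$ be the set of those $i$ for which $y_i$ is non-constant along $\alpha$. For $i\notin S$, the forms $dy_i,\theta_i,\theta_i',\theta_i''$ all vanish along $\alpha$, so $v_i$ is constant along $\alpha$. In particular $S\neq\emptyset$.

The Zariski closure $W\subseteq V$ of $\alpha$ is thus the product of a point and a subvariety of $Y^S$. By the choice of $p$, Proposition~\ref{prop} applies to this subvariety. So at a general point $w\in W$, which lies in $U$, we have
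\[
\omega(T_wV)\supseteq\omega(T_wW)=\fg^S\times0 .
\]
But $\omega(T_wV)$ also projects onto the product of the remaining factors. Hence it equals $\fg^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-J}]
Let $\bar v$ be a generic point of $V$ over $F$. If $\bar v\in Y^n$, apply Theorem~\ref{thm-trans} and Lemma~\ref{lem-ext}.

In general, let $S$ be the set of $i$ with $v_i\notin Y$. Each such $v_i$ has a coordinate equal to $0$ or $1728$. By broadness, the other $3|S|$ coordinates of $v_S$ are algebraically independent over $F$. Extend $D$ to $F_1=F(v_S)$ by making them constants. For $I$ disjoint from $S$ we have $\td(F_1(v_I)/F_1)\geq3|I\cup S|-3|S|=3|I|$. So the first case applies, over $F_1$, to the remaining $v_i$.

Finally, a finite system of differential equations and inequations over a differentially closed field has a solution in that field if it has one in an extension.
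\end{proof}

\subsection{Non-constant points}

\begin{proof}[Proof of Theorem~\ref{thm-nonconst}]
Let $\bar v$ be generic and put $K=F(\bar v)$. The four coordinates of each $v_i$ are algebraically independent over $F$. So $v_i\in Y$, and $y_i'$, $y_i''$ and $\eta(y_i,y_i',y_i'')$ are non-zero. By \eqref{eq-EJ}, it is enough to arrange that $Dx_i\neq0$ for all $i$.

The tuple $\bar v$ is still $J$-broad over $F(x_i)$. By Theorem~\ref{thm-trans}, the $3n$ forms are independent modulo $dx_i$ in $\Omega(K/F)$, so $dx_i$ is not in their span. A vector space over $K$ is not a finite union of proper subspaces. Hence some $\delta\in\Der(K/F)$ kills all the forms and none of the $x_i$. Add a suitable integer multiple of $\delta$ to the derivation given by Lemma~\ref{lem-ext}. The differentially closed case follows as before.
\end{proof}

\subsection{EC for $j$ without derivatives}

The following proof uses only Lemma~\ref{lem-ext}. It works for any rational function $\eta$ that is regular on $Y$.

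\begin{proof}[Proof of Theorem~\ref{thm-j}]
Let $(\bar x,\bar y)$ be a generic point of $V$. The $x_i$ with $y_i\in\{0,1728\}$ are algebraically independent over $F$. Adjoin them to $F$ as constants and discard these pairs. As in the proof of Theorem~\ref{thm-J}, the remaining pairs are still $j$-broad. So we may assume that no $y_i$ is $0$ or $1728$.

There are $u_i\in\{x_i,y_i\}$ such that $u_1,\dots,u_n$ are algebraically independent over $F$. This is a case of Rado's theorem \cite{Rado}, and we recall the standard proof. Put $A_i=\{x_i,y_i\}$ and $A_I=\bigcup_{i\in I}A_i$. We shrink the sets $A_i$ to singletons one at a time, keeping the inequalities $\td(A_I/F)\geq|I|$. If neither element of $A_k$ could be removed, there would be sets $I,I'$ not containing $k$ with $\td(x_k,A_I/F)\leq|I|$ and $\td(y_k,A_{I'}/F)\leq|I'|$. Submodularity of transcendence degree would then give the contradiction
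\[
|I|+|I'|\geq\td(A_{I\cup I'\cup\{k\}}/F)+\td(A_{I\cap I'}/F)\geq|I|+|I'|+1 .
\]

Now put $L=F(\bar x,\bar y)$ and $K=L(\bar y',\bar y'')$, where the $y_i'$ and $y_i''$ are new indeterminates. The product
\[
\theta_1\wedge\dots\wedge\theta_n=\bigwedge_{i=1}^n(dy_i-y_i'\,dx_i)
\]
is a polynomial in $\bar y'$ with coefficients in $\bigwedge^n\Omega(L/F)$. One coefficient is $\pm du_1\wedge\dots\wedge du_n\neq0$, so the $\theta_i$ are independent in $\Omega(K/F)$. They vanish in $\Omega(K/L)$, where the $\theta_i',\theta_i''$ become the basis $dy_i',dy_i''$. So $(\bar x,\bar y,\bar y',\bar y'')$ is transverse over $F$, and Lemma~\ref{lem-ext} applies. The differentially closed case follows as before.
\end{proof}

\subsection{Varieties with modular relations}

\begin{example}\label{ex}
On $Y$ put $r=y''/(y')^2$. For an $E_J$-point in $Y$, the equations \eqref{eq-EJ} give
\[
Dy'=ry'\,Dy,\qquad Dr=-\bigl(\tfrac12r^2+R(y)\bigr)Dy .
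\]
Let $v_1,v_2\in Y$ be $E_J$-points with $y_1=y_2=y$. Then
\begin{align*}
D(y_1'y_2')&=(r_1+r_2)\,y_1'y_2'\,Dy,\\
D(r_1-r_2)&=-\tfrac12(r_1+r_2)(r_1-r_2)\,Dy .
\end{align*}
Hence $\kappa=y_1'y_2'(r_1-r_2)^2$ satisfies $D\kappa=0$.

(i) Take $t\in F$ with $Dt\neq0$, and define $V\subseteq F^{12}$ by
\[
y_1=y_2,\qquad \kappa=t,\qquad x_3\,y_1(y_1-1728)\,y_1'y_2'=1 .
\]
The last equation only serves to keep $v_1$ and $v_2$ in $Y$. Use $r_1,r_2$ as coordinates in place of $y_1'',y_2''$. Then the equations can be solved for $y_2,y_2',x_3$, so $V$ is irreducible. Its projections to $v_1$, $v_2$ and $(v_1,v_2)$ have dimensions $4$, $4$ and $6$, and $y_3,y_3',y_3''$ are unconstrained. So $V$ is $J$-broad. Yet it has no $E_J$-point in any differential field extension of $F$, because $Dt\neq0$. This refutes \cite[Theorem 1.2]{AEK}.

(ii) The equations $y_1=y_2$ and $x_3=\kappa$ define an irreducible subvariety of $Y^3$ over $\Q$. Its dimension is $10$. Its projections to one factor have dimension $4$, and those to two factors have dimensions $7$, $8$ and $8$. So its closure in $F^{12}$ is strongly $J$-broad. An $E_J$-point on this closure with no constant coordinate would lie in $Y^3$, and would then satisfy $Dx_3=0$. This refutes \cite[Theorem 1.3]{AEK}.
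\end{example}

In \cite{AEK} a modular relation is removed by intersecting $V$ with a variety on which $x_2=(ax_1+b)/(cx_1+d)$, for generic constants $a,b,c,d$, and on which the derivatives are related accordingly. The dimension estimate used there needs the intersection to be non-empty. In (i) it is empty, since $\kappa=4c^2/(ad-bc)$ on that variety.

To correct the statement, we count all the first integrals of this kind. Let $Y_N\subseteq Y^2$ be the smooth variety on which $\Phi_N(y_1,y_2)$ vanishes but neither of its partial derivatives does. Locally on $Y_N(\C)$ we have $\tau_2=a\tau_1$ for a constant $a\in\GL_2^+(\Q)$. Put $h=g_2^{-1}ag_1$. Then $hx_1=x_2$, and
\[
\Phi_N\bigl(j(g_1X),\,j(g_2hX)\bigr)=0
\]
for $X$ near $x_1$. Differentiating twice at $X=x_1$ expresses $h'(x_1)$ and $h''(x_1)$ as regular functions on $Y_N$ with rational coefficients. So $h$ is a morphism $Y_N\to\PGL_2$ defined over $\Q$. From $ag_1=g_2h$ we get
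\begin{equation}\label{eq-h}
\omega_1=h^{-1}\omega_2h+h^{-1}dh .
\end{equation}
This is an identity between algebraic forms over $\Q$, so it holds over every field.

Now let $V$ be a variety over $F$ with generic point $\bar v\in Y^n$. Let $S$ be a maximal set of indices among which no modular relation holds on $V$. For each $k\notin S$ choose a modular relation between $y_k$ and some $y_i$ with $i\in S$, and put $h_k=h(v_i,v_k)$. Write $\bar h=(h_k)_{k\notin S}$.

\begin{theorem}\label{thm-mod}
The point $\bar v$ is transverse over $F$ if and only if
\begin{equation}\label{eq-broad}
\td\bigl(F(\bar h,v_I)/F\bigr)\geq3(n-|S|)+3|I|\quad\text{for all }I\subseteq S,
\end{equation}
including $I=\emptyset$. If \eqref{eq-broad} holds and $F$ is a differential field, then the conclusions of Theorem~\ref{thm-J} hold for $V$.
\end{theorem}

\begin{proof}
Put $K=F(\bar v)$. By Lemma~\ref{lem-omega} and \eqref{eq-h}, transversality means that the coordinates of the forms $\omega_i$, $i\in S$, and $h_k^{-1}dh_k$, $k\notin S$, are independent. If they are, then \eqref{eq-broad} follows, because $3(n-|S|)+3|I|$ of them come from $\Omega(F(\bar h,v_I)/F)$.

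Conversely, assume \eqref{eq-broad}. The coordinates of the $h_k^{-1}dh_k$ span the kernel of $\Omega(K/F)\to\Omega(K/F(\bar h))$. The case $I=\emptyset$ says that they are independent, and that $\td(F(\bar h)/F)=3(n-|S|)$. The other cases then say that $v_S$ is $J$-broad over $F(\bar h)$. By Theorem~\ref{thm-trans}, the coordinates of the $\omega_i$, $i\in S$, are independent in $\Omega(K/F(\bar h))$. So $\bar v$ is transverse, and Lemma~\ref{lem-ext} gives the last assertion.
\end{proof}

When there are no modular relations, \eqref{eq-broad} is exactly $J$-broadness. In Example~\ref{ex}(i) it fails for $I=\emptyset$.

\section{EC in fields with several commuting derivations}

If $F$ has commuting derivations $D_1,\dots,D_m$, an $E_J$-point is required to be one for each $D_k$.

\begin{theorem}
Theorems~\ref{thm-j}, \ref{thm-J} and~\ref{thm-mod} hold for fields with finitely many commuting derivations.
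\end{theorem}

\begin{proof}
We only have to make the extensions in Lemma~\ref{lem-ext} commute. Choose $u_1,\dots,u_e\in K$ whose differentials complete the $3n$ forms to a basis of $\Omega(K/F)$. As in that lemma, extend each $D_k$ so that it kills the $3n$ forms and all the $u_s$. Then $D_kv_i=(D_kx_i)\,\xi(v_i)$, where $\xi=(1,y',y'',\eta)$. Differentiating this identity gives
\[
[D_k,D_l]v_i=\bigl([D_k,D_l]x_i\bigr)\,\xi(v_i).
\]
So $[D_k,D_l]$ is a derivation of $K$ over $F$ that kills a basis of $\Omega(K/F)$. Hence it is zero.
\end{proof}

\end{document}
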